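\documentclass{elsarticle}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\ml}{\mathrm{ml}}
\newcommand{\val}{\mathrm{val}}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Definition,sibling=theorem]{definition}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}

\begin{document}

\begin{frontmatter}
\title{A sharp bound on the minimum leaf number of 2-connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected graph $G$, the \emph{minimum leaf number} $\ml(G)$ is the least number of leaves that a spanning tree of $G$ can have. We prove that $\ml(G)\le\lceil \frac{n}{10}\rceil$ for every 2-connected cubic graph $G$ of order $n\ge 12$. This improves the bound $\frac{13}{85}n$ of Goedgebeur, Ozeki, Van Cleemput, and Wiener~\cite{GOVW} and confirms their conjecture. The bound is attained whenever $n$ is a multiple of 10, even by planar graphs. We also give a version for subcubic graphs, and examples showing that the smaller bounds conjectured for planar and for bipartite cubic graphs do not hold. The proofs use no computer search.
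\end{abstract}

\end{frontmatter}

\section{Preliminaries}

Graphs are finite and simple; where loops or parallel edges may occur we speak of multigraphs. A graph is \emph{subcubic} if its maximum degree is at most 3. For subcubic graphs on at least three vertices, 2-connectivity and 2-edge-connectivity are equivalent, and for cubic graphs so are 3-connectivity and 3-edge-connectivity. We write $G[X]$ for the subgraph induced by $X$, and an edge \emph{leaves} $X$ if exactly one of its endvertices is in $X$. For a subgraph $Q$ of $G$ we abbreviate $G-V(Q)$ to $G-Q$.

\begin{definition}
Let $G$ be a connected graph. Its minimum leaf number $\ml(G)$ is the least $k$ such that some spanning tree of $G$ has $k$ leaves. Its path covering number $\mu(G)$ is the least $k$ such that $V(G)$ can be partitioned into the vertex sets of $k$ paths.
\end{definition}

The \emph{cyclomatic number} of a graph $H$ with $k$ components is $c(H)=|E(H)|-|V(H)|+k$. Subdividing an edge does not change it. Joining two vertices by a new edge, or by a path with new inner vertices, leaves it unchanged if the two vertices were in different components, and raises it by 1 otherwise.

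\begin{definition}
A frame of a graph $G$ is a spanning subgraph $H$ such that every vertex of degree at least 2 in $G$ has degree at least 2 in $H$. The minimum of $c(H)$ over all frames $H$ of $G$ is denoted by $\rho(G)$.
\end{definition}

A frame need not be connected, but every frame of a connected graph extends to a connected frame with the same cyclomatic number. For cubic graphs, the next claim is closely related to \cite[Proposition~3.4]{CF}.

\begin{claim}\label{frame}
If $G$ is a connected subcubic graph of minimum degree at least 2, then $\ml(G)\le\max\{2,\rho(G)\}$.
\end{claim}

\begin{proof}
We may assume that $G$ is not hamiltonian. Then in a connected spanning subgraph of $G$ every cycle has a vertex of degree 3. Deleting an edge of the cycle at such a vertex keeps the subgraph connected and creates at most one leaf. Starting from a connected frame with cyclomatic number $\rho(G)$, which has no leaves, we reach a spanning tree after $\rho(G)$ such deletions.
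\end{proof}

\begin{definition}
The weight of a subcubic graph $G$ is $w(G)=n_3(G)+4n_2(G)$, where $n_i(G)$ is the number of vertices of degree $i$.
\end{definition}

We need the following well-known consequence of Edmonds' description of the perfect matching polytope~\cite{Ed}; see also~\cite{NP}.

\begin{theorem}\label{edmonds}
Every 2-connected cubic graph has a probability distribution on its perfect matchings under which each edge is in the matching with probability $\frac13$.
\end{theorem}

\section{Introduction}

A graph has a hamiltonian path exactly when $\mu(G)=1$, or equivalently $\ml(G)\le 2$, so both parameters measure how far a graph is from being traceable. For cubic graphs of order $n$, the path covering number was studied first. Reed~\cite{Re} proved $\mu(G)\le\lceil\frac n9\rceil$ in the connected case and conjectured that 9 can be replaced by 10 in the 2-connected case. His conjecture was proved by Yu~\cite{Yu}.

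In general one only has $\mu(G)+1\le\ml(G)\le2\mu(G)$ (see~\cite{GOVW}), so these results leave a factor of two open for spanning trees. Salamon and Wiener~\cite{SW} obtained $\ml(G)\le\frac n6+\frac43$ for connected cubic graphs. Boyd, Sitters, van der Ster, and Stougie~\cite{BSSS}, building on work of M\"omke and Svensson~\cite{MS}, obtained $\frac n6+\frac23$ for 2-connected cubic multigraphs. Goedgebeur, Ozeki, Van Cleemput, and Wiener~\cite{GOVW} settled the connected case by proving the sharp bound $\frac n6+\frac13$ (for $n\ge10$), which had been conjectured by Zoeram and Yaqubi~\cite{ZY}. Recently Chu and Fujita~\cite{CF} showed that this bound still holds when the tree has to contain a prescribed edge.

For 2-connected cubic graphs, the main theorem of~\cite{GOVW} gives $\ml(G)\le\frac{13}{85}n\approx\frac n{6.54}$ (for $n\ge14$). Its proof combines Yu's theorem with a computer search through subcubic graphs on at most 17 vertices. As far as we know this is the best bound to date, and it is the one used in~\cite{CF}. It was conjectured in~\cite{GOVW} that the right bound is $\lceil\frac n{10}\rceil$, and a ring of edge-deleted Petersen graphs was given to show that nothing smaller is possible. We prove this conjecture.

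A related line of work concerns short spanning closed walks in 2-connected subcubic graphs. There Dvo\v{r}\'ak, Kr\'al', and Mohar~\cite{DKM} used reductions of short cycles and gave extra weight to vertices of degree 2. Wigal, Yoo, and Yu~\cite{WYY} reached the sharp bound $\frac14(5n+n_2)-1$ by an induction on graphs with a root edge, in which they track both the solutions that use this edge and those that avoid it. Our treatment of 2-edge-cuts and short cycles is modelled on these two papers. We also borrow the averaging over perfect matchings from~\cite{BSSS,MS}, the rotation of paths from P\'osa~\cite{Po} (used for cubic graphs in~\cite{Re,Yu}), and from~\cite{GOVW} the idea of saving a leaf by attaching a path at an endvertex. The main new ingredient is Lemma~\ref{paths}, which turns a 2-factor of a graph of girth at least 5 into few paths that can all be attached in this way.

\section{Results and conjectures}\label{res}

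\subsection{General case}

Our main theorem is the bound conjectured in~\cite{GOVW}.

\begin{restatable}{theorem}{mainthma}\label{main}
Every 2-connected cubic graph $G$ of order $n\ge12$ satisfies $\ml(G)\le\lceil\frac n{10}\rceil$.
\end{restatable}

The condition $n\ge12$ is needed only because a spanning tree has at least two leaves. The proof passes through subcubic graphs, for which we obtain the following.

\begin{restatable}{theorem}{mainthmb}\label{sub}
Every 2-connected subcubic graph $G$ of order $n$ with $n_2$ vertices of degree 2 satisfies $\ml(G)\le\max\{2,\frac{n+3n_2}{10}+1\}$.
\end{restatable}

Both theorems are proved in Section~\ref{proofs}. We do not use Yu's theorem, so the first part of the next corollary is also a new proof of Reed's conjecture.

\begin{corollary}
Let $G$ be a 2-connected cubic graph of order $n\ge12$. Then $\mu(G)\le\lceil\frac n{10}\rceil-1$, and $G$ has a matching of size $\lfloor\frac{2n}5\rfloor+1$ whose deletion leaves $G$ connected.
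\end{corollary}

\begin{proof}
The first part follows from $\mu(G)+1\le\ml(G)$. By \cite[Observation~3.1]{CF}, a cubic graph having a spanning tree with $\ell$ leaves has a matching of size $\frac n2+1-\ell$ disjoint from that tree. This gives the second part.
\end{proof}

For 3-connected cubic graphs the stronger bound $\lceil\frac n{16}+\frac12\rceil$ is conjectured in~\cite{GOVW}. We do not settle that conjecture.

\subsection{Planar and bipartite cases}

The June 2018 arXiv version of~\cite{GOVW} also conjectures the bounds $\frac n{14}+1$, $\frac n{20}+1$, and $\frac n{26}+1$ for 2-connected cubic graphs that are planar, bipartite, and both planar and bipartite, respectively. One construction refutes all three and shows that Theorem~\ref{main} is sharp for planar graphs. Its building blocks have the shape of the $\theta$-chains of~\cite{WYY}.

Let $K$ be a 3-connected cubic graph and $ab\in E(K)$. A \emph{block} consists of two copies of $K-ab$, a vertex $u$ joined to both copies of $a$, and a vertex $v$ joined to both copies of $b$. For $k\ge2$, let $N_k(K)$ be formed from $k$ blocks in cyclic order by joining the vertex $v$ of each block to the vertex $u$ of the next. This is a 2-connected cubic graph of order $k(2|V(K)|+2)$.

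\begin{claim}
$\ml(N_k(K))\ge k$.
\end{claim}

\begin{proof}
Let $T$ be a spanning tree. If a copy of $K-ab$ contains no leaf of $T$, then the edges of $T$ meeting this copy form a nonempty forest whose only possible leaves are $u$ and $v$. Hence $T$ contains a path from $u$ to $v$ through the copy. As $T$ has no cycle, this cannot happen for both copies in a block. So every block contains a leaf.
\end{proof}

The graph $N_k(K_4)$ is planar of order $10k$, and $N_k(K_{3,3})$ is bipartite of order $14k$. If $K$ is the cube, then $N_k(K)$ is planar and bipartite of order $18k$. For $k\ge4$ each of these exceeds the corresponding conjectured bound.

\section{Proofs of the main results}\label{proofs}

For convenience we repeat the two statements.

\mainthma*
\mainthmb*

By Claim~\ref{frame} it is enough to bound $\rho(G)$. Section~\ref{s:paths} deals with graphs of girth at least 5, and Section~\ref{s:short} with the removal of short cycles. In Section~\ref{s:poles} we combine these in an induction that also handles 2-edge-cuts. The theorems are deduced in Section~\ref{s:end}.

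\subsection{Covering by attachable paths}\label{s:paths}

Suppose that the last vertex $v$ of a path is adjacent to a vertex $s$ of the path other than its predecessor. \emph{Rotating with} $vs$ means adding $vs$ and deleting the edge from $s$ to its successor. The result is a path on the same vertices, with the same first vertex, that ends at this successor.

Let $C$ be a cycle in a subcubic graph $R$. An \emph{item} of $C$ is a chord of $C$ or a vertex of $C$ that has degree 2 in $R$. A vertex of $C$ is \emph{open} if it has a neighbour in $R-C$. Thus every vertex of $C$ either is open or belongs to exactly one item. An \emph{exit path} from $x\in V(C)$ is a hamiltonian path of $R[V(C)]$ that starts at $x$ and ends at an open vertex.

\begin{lemma}\label{cycle}
Let $R$ be a subcubic graph with no cycle of length less than 5, and let $C$ be a cycle of $R$ with at most four items. Let $x\in V(C)$ have degree 2 and have a neighbour of degree 3. If there is no exit path from $x$, then $C$ has exactly four items and, read in a suitable direction, has one of the following forms, where $A$ and $B$ are nonempty paths of open vertices:
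\begin{enumerate}
\item[\rm(I)] $x\,p\,A\,y\,z\,B\,q$ with the chord $qy$, where $p$ and $z$ have degree 2 and $|V(B)|\ge2$;
\item[\rm(II)] $x\,p\,A\,y\,z\,y'\,B\,q$ with the chords $qy$ and $py'$, where $z$ has degree 2;
\item[\rm(III)] $x\,p\,p'\,A\,y\,y'\,B\,q'\,q$ with the chords $qy$, $py'$, and $p'q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{reachable} if it ends a hamiltonian path of $R[V(C)]$ starting at $x$. By assumption no reachable vertex is open. The neighbours $p,q$ of $x$ are reachable, and we may assume that $q$ has degree 3. So there is a chord $qy$. Direct $C$ so that $p$ follows $x$. Let $p'$ be the successor of $p$, let $q'$ be the predecessor of $q$, and let $z$ be the successor of $y$. By the girth condition, $y\notin\{p,p'\}$ and $z\notin\{q,q'\}$. Rotating $xp\dots q$ with $qy$ gives the path
\[ L=x\,p\dots y\,q\dots z, \]
so $z$ is reachable. In each of the cases below, the claims on the orders of $A$ and $B$ follow from the girth condition.

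Suppose first that $pz$ is a chord. Rotating $L$ with $zp$ shows that $p'$ is reachable, and by symmetry so is $q'$. These two distinct vertices belong to none of the items $x$, $qy$, $pz$. Hence the fourth item is the chord $p'q'$, and we have (III) with $y'=z$.

From now on $pz$ is not a chord. Then $x$, $qy$, the item of $p$, and the item of $z$ are distinct, so they are all the items. If $p$ has degree 3, denote its chord by $py'$.

Suppose that $z$ has degree 2. If $p$ has degree 2, we have (I). Otherwise, by symmetry with $z$, the predecessor of $y'$ on $C$ is reachable, so it is one of $x,p,q,y,z$. It is none of $x,p,q$ because $py'$ is a chord, and it is not $y$ because $y'\ne z$. Thus it is $z$, and we have (II).

Finally suppose that $z$ has a chord $zt$. Rotate $L$ with $zt$. The new path ends at the successor $t^*$ of $t$ on $L$, so $t^*$ is not open. We have $t^*\notin\{x,p,q,z\}$, since $t\notin\{x,y\}$ and $zt$ is not an edge of $L$. Also $t^*\ne y$, since otherwise $tyz$ is a triangle. So the chord $py'$ exists and $t^*=y'$. As $t\ne p$, the new path still begins with $xpp'$, and rotating it with $y'p$ shows that $p'$ is reachable. But $p'$ is none of $x,p,q,y,z,y'$, and $p'\neq t$ since otherwise $pty'$ is a triangle. Thus $p'$ is open, a contradiction.
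\end{proof}

Now let $G$ be a connected subcubic graph. Its vertices of degree 2 will be called \emph{marks}.

\begin{definition}
A remainder of $G$ is a pair $(R,F)$, where $R\ne G$ is an induced subgraph of $G$, possibly empty or disconnected, and
\begin{enumerate}
\item[\rm(R1)] all vertices of $R$ have degree 2 or 3 in $G$, and $R$ has no cycle of length less than 5;
\item[\rm(R2)] no two marks are joined in $R$ by a path with at most three edges;
\item[\rm(R3)] $F$ is a spanning subgraph of $R$, and each component of $F$ is a cycle or a single mark.
\end{enumerate}
The components of $F$ are called pieces. If $i(F)$ is the number of one-vertex pieces, the potential of the remainder is
\[ \psi(R,F)=2|V(R)|-|E(R)|+3i(F). \]
\end{definition}

An \emph{attachable cover} of an induced subgraph $R$ of $G$ is a sequence $P_1,\dots,P_k$ of paths whose vertex sets partition $V(R)$, such that the first vertex of each $P_j$ has a neighbour outside $R$ or on an earlier path.

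Such covers yield frames, as follows. Suppose that $R$ contains no vertex of degree 1 in $G$. Let $H_0$ be a spanning subgraph of $G-R$ in which every vertex of degree at least 2 in $G$ has degree at least 2. Add the paths to $H_0$ in order, each with one edge attaching its first vertex. This creates no cycle and merges no components of $H_0$. Now only the last vertices of the paths can have too small a degree, so adding at most $k$ further edges gives a frame $H$ of $G$ with
\begin{equation}\label{attach}
c(H)\le c(H_0)+k.
\end{equation}
The inequality is strict if two components of $H_0$ lie in the same component of $H$.

\begin{lemma}\label{paths}
If $(R,F)$ is a remainder of $G$, then $R$ has an attachable cover with at most $\frac15\psi(R,F)$ paths.
\end{lemma}

We prepare the proof with some terminology and two claims. An \emph{entry} is a vertex of $R$ with a neighbour outside $R$. As $G$ is connected, a nonempty remainder has an entry. Every vertex of degree 2 in $R$ is an entry or a mark.

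The \emph{value} $\val(C)$ of a piece $C$ is its number of items in $R$ if $C$ is a cycle, and is $5-\deg_R(z)$ if $C$ is a single vertex $z$. A cycle piece containing an entry has value at least 1, and a one-vertex piece that is an entry has value at least 4. Counting edges gives two rules.
\begin{enumerate}
\item[(V1)] Deleting a piece $C$ lowers the potential by exactly $\val(C)$.
\item[(V2)] Deleting a vertex set $X$ disjoint from a piece $D$ raises the value of $D$ by the number of edges between $X$ and $D$.
\end{enumerate}
Indeed, a cycle with $d$ vertices of degree 2, $h$ chords, and $o$ open vertices has length $\ell=d+2h+o$, and its deletion lowers the potential by $2\ell-(\ell+h+o)=d+h$. The other cases are immediate.

A \emph{step} is a path $Q$ of $R$ starting at an entry, together with a subgraph $F_Q$ such that $(R-Q,F_Q)$ is a remainder. Its \emph{gain} is
\[ g(Q)=\psi(R,F)-\psi(R-Q,F_Q). \]
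When a step is formed from whole pieces, or enlarged by whole pieces, it is understood that the other pieces are kept.

\begin{claim}\label{three}
If the last vertex of a step $Q$ has a neighbour in $R-Q$, then $Q$ can be prolonged through whole pieces of $F_Q$ to a step of gain at least $g(Q)+3$.
\end{claim}

\begin{proof}
We use induction on the order of $R-Q$, and take values and open vertices with respect to $R-Q$. Let $s$ be the neighbour and $D$ its piece. If $\val(D)\ge3$, append a hamiltonian path of $D$ starting at $s$. Otherwise $D$ is a cycle with at most two items, one of which is $s$. The two neighbours of $s$ on $D$ are not adjacent, so one of them is open. Append the path around $D$ from $s$ to this neighbour and apply induction.
\end{proof}

\begin{claim}\label{four}
Let $C$ be a cycle of $F$, and suppose that no other piece containing an entry has value 2. Let $Q$ be a step with $V(Q)\subseteq V(C)$ such that $F_Q$ contains all pieces of $F$ other than $C$. Suppose that the open vertices of $C$ lying on $Q$ form a nonempty final segment of $Q$. Then there is a step of gain at least $g(Q)+4$ that has the same first vertex as $Q$ and whose vertex set consists of $V(Q)$ and whole pieces of $F_Q$, at least one of them disjoint from $C$.
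\end{claim}

\begin{proof}
Let $s$ be the neighbour in $R-C$ of the last vertex of $Q$, let $D$ be its piece, and put $R'=R-Q$. If $D$ has value at least 4 in $R'$, we append a hamiltonian path of $D$ starting at $s$. So let $D$ be a cycle with at most three items in $R'$. If it has an exit path from $s$ in $R'$, we append this path, gaining at least 1, and apply Claim~\ref{three}. Otherwise Lemma~\ref{cycle} shows that both neighbours $s_1,s_2$ of $s$ on $D$ have degree 2 in $R'$. Then $s,s_1,s_2$ are all the items of $D$ in $R'$. In particular, no other vertex of $D$ has a neighbour on $Q$.

Suppose that neither $s_1$ nor $s_2$ has a neighbour on $Q$. Then the items of $D$ in $R$ are exactly $s_1$ and $s_2$. By (R2) they are not both marks, so one of them is an entry of $R$. This contradicts the assumption on pieces of value 2.

So let $v$ be the last vertex along $Q$ that is adjacent to $s_1$ or $s_2$, say to $s_1$. By the girth condition $v$ is not one of the last two vertices of $Q$. Since $v$ is an open vertex of $C$, so is its successor $v^+$ on $Q$. The neighbour of $v^+$ in $R-C$ is not $s$, and by the choice of $v$ it is not $s_1$ or $s_2$. Hence it lies outside $D$. Prolong $Q$ around $D$ from $s$ to $s_1$ and rotate with $s_1v$. We obtain a step of gain $g(Q)+3$ ending at $v^+$, and Claim~\ref{three} gains at least 3 more.
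\end{proof}

\begin{proof}[Proof of Lemma~\ref{paths}]
By induction on $|V(R)|$ we prove the lemma together with the following supplement.
\begin{enumerate}
\item[$(*)$] Let $x$ be an entry on a piece $C$. Suppose that every other piece containing an entry has value at least 4, and that $\val(C)\ge5$ or $x$ is the only entry on $C$. Then the cover can be chosen so that $P_1$ starts at $x$.
\end{enumerate}
The empty remainder has potential 0, so let $R$ be nonempty. We first fix an entry $x$ and its piece $C$ so that:
\begin{enumerate}
\item[(a)] if $C$ is a cycle and $\val(C)\le4$, then $x$ has a neighbour of degree 3 in $R$;
\item[(b)] if $\val(C)=1$, then no piece containing an entry has value 2;
\item[(c)] if $\val(C)=4$, then every piece containing an entry has value at least 4.
\end{enumerate}
When proving $(*)$ we take the given $x$ and $C$. Then (b) and (c) are clear, and (a) holds because otherwise both neighbours of $x$ on $C$ would be marks, contrary to (R2).

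When proving the lemma itself, we choose $C$ among the pieces containing an entry: of value 2 if possible, and of minimum value otherwise. This gives (b) and (c). If $C$ is a cycle with $\val(C)\le4$, consider a maximal run of consecutive vertices of $C$ that have degree 2 in $R$ and include an entry. It has at most four vertices, so it is not all of $C$. By (R2), its first or its last vertex is an entry, and we take this vertex as $x$. In all other cases $x$ is any entry on $C$.

By induction we are done once we find a step of gain at least 5 starting at $x$, or two successive steps of total gain at least 10, the first starting at $x$.

If $\val(C)\ge5$, a hamiltonian path of $C$ is such a step. If $C$ is a single vertex of value 4, then it has a neighbour in $R$ and we use Claim~\ref{three}. So let $C$ be a cycle with $\val(C)\le4$, and suppose first that there is an exit path $Q$ from $x$. Then $g(Q)=\val(C)$. If $\val(C)\ge2$, we use Claim~\ref{three}. If $\val(C)=1$, then all vertices of $C$ except $x$ are open, and by (b) we may use Claim~\ref{four}.

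In the remaining case, (a) and Lemma~\ref{cycle} show that $\val(C)=4$ and that $C$ has one of the forms (I)--(III). Forms (II) and (III) are preserved when $C$ is reversed, with $A$ and $B$ changing places. So we may assume that either $|V(B)|\ge2$, or $C$ has form (II) or (III) and $|V(A)|=|V(B)|=1$.

We cut $C$ in two. Let $Q$ be the segment of $C$ from $x$ through $p$ to the last vertex of $A$. Let $C'$ be the cycle formed by the rest of $C$ and the chord $qy$, and let $F_Q$ be $F$ with $C$ replaced by $C'$. Then $Q$ is a step. If $\gamma$ is the value of $C'$ in $R-Q$, then (V1) gives
\[ g(Q)+\gamma=\val(C)=4. \]

\emph{Case 1: $|V(B)|\ge2$.} By (c), Claim~\ref{four} applies to $Q$ and gives a step $P_1$ starting at $x$ with $g(P_1)\ge g(Q)+4$. If $P_1$ covers $C'$, then it consists of $C$ and at least one more piece of $F$, so $g(P_1)\ge5$ by (V1) and (V2). Otherwise $C'$ is a piece of $R-P_1$, and it suffices to find a step of gain at least $\gamma+2$ in this remainder.

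If every vertex of $B$ has a neighbour on $P_1$, then by (V2) the value of $C'$ is now at least $\gamma+2$, and we take the path around $C'$ starting at $q$. If not, let $b$ be the last vertex of $B$ that is still open. Its successor on $C'$ has a neighbour on $P_1$: it is a later vertex of $B$, or it is $q$ in forms (I) and (II), or it is $q'$ in form (III). The path around $C'$ from this successor to $b$ is a step of gain at least $\gamma$, and Claim~\ref{three} raises the gain to at least $\gamma+3$.

\emph{Case 2: $|V(A)|=|V(B)|=1$.} The items of $C'$ in $R-Q$ are $y,z,y',q$ in form (II) and $y,y',q',q$ in form (III). Thus $\gamma=4$ and $g(Q)=0$. Exactly one edge joins $Q$ to $R-C$. It goes from the last vertex of $Q$ to a vertex $s$ on some piece $D$.

We check that $(*)$ applies to the entry $s$ of $(R-Q,F_Q)$. A piece other than $D$ that contains an entry of $R-Q$ is $C'$ or contains an entry of $R$. By (c) and (V2) it has value at least 4. If $D$ contains an entry of $R$, then its value in $R-Q$ is at least 5, and otherwise $s$ is its only entry. By induction, $R-Q$ has an attachable cover with at most $\frac15\psi(R,F)$ paths, the first of which starts at $s$. Putting $Q$ in front of this path gives the required cover of $R$.
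\end{proof}

\subsection{Removing short cycles}\label{s:short}

We use two operations on cycles all of whose vertices have degree 3.

The first is the contraction of a triangle, which lowers the weight by 2. A frame of the contracted graph gives a frame of the original graph: replace the contracted vertex by a path through the triangle whose two endvertices are incident with edges of the frame.

The second applies to a 4-cycle $v_1v_2v_3v_4$ in a triangle-free graph. Let $u_i$ be the neighbour of $v_i$ outside the cycle. \emph{Dissolving} the cycle means deleting its vertices and adding an edge $u_1u_2$ and a path $u_3mu_4$, where $m$ is a new vertex. This preserves the weight. Every frame of the new graph contains $u_3mu_4$. If it also contains $u_1u_2$, we replace these two paths by $u_3v_3v_4u_4$ and $u_1v_1v_2u_2$. If not, we replace $u_3mu_4$ by $u_3v_3v_2v_1v_4u_4$. Again we get a frame of the original graph.

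In both cases the passage between the frames changes neither the cyclomatic number nor which of the untouched vertices lie in a common component. We express this by saying that \emph{frames lift}.

\begin{lemma}\label{square}
Let $G$ be a triangle-free subdivision of a 3-connected cubic graph $S\ne K_4$, and suppose that $G$ is neither $K_{3,3}$ nor the cube. Let $Z$ be a 4-cycle of $G$ whose vertices have degree 3. Then $Z$ can be labelled so that dissolving it gives a simple 2-edge-connected graph.
\end{lemma}

\begin{proof}
Start with any labelling $Z=v_1v_2v_3v_4$. As $G$ is triangle-free, $u_i\ne u_{i+1}$ for all $i$ (indices modulo 4). Since $S\ne K_4$ is 3-connected, $Z$ is an induced cycle of $S$. Number the four edges of $S$ leaving $Z$ like their endvertices on $Z$, and put $O=S-Z$. By 3-edge-connectivity $O$ is connected, and each side of a bridge of $O$ receives exactly two of the four edges. Given two bridges, a side of one is contained in a side of the other, so all bridges divide the four edges into the same two pairs.

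Call each of the pairings $12|34$ and $23|41$ \emph{good} if no bridge of $O$ divides the four edges in this way. At least one is good, say $12|34$. Dissolving $Z$ according to a good pairing gives a subdivision of a multigraph consisting of $O$ and two new edges, in which every edge lies on a cycle. So the result is 2-edge-connected. Either pair may be chosen to receive the vertex $m$. Hence we are done unless both $u_1u_2$ and $u_3u_4$ are edges of $G$.

In that case dissolving $Z$ creates two parallel edges between $u_1$ and $u_2$, and 2-edge-connectivity forces both vertices to have degree 3. The same holds for $u_3$ and $u_4$, so $u_1u_2$ and $u_3u_4$ are edges of $O$. If $u_1=u_3$, then this vertex is adjacent to $v_1,v_3,u_2,u_4$, so $u_2=u_4$ and $G=K_{3,3}$. The case $u_2=u_4$ is symmetric. Thus the $u_i$ are distinct, and two edges of $O$ join $\{u_2,u_3\}$ to $\{u_4,u_1\}$. Therefore $23|41$ is also good. Since $G$ is not the cube, $u_2u_3$ and $u_4u_1$ are not both edges, and we use this pairing.
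\end{proof}

\subsection{Poles}\label{s:poles}

\begin{definition}
A pole is a subcubic graph $P$ with exactly two vertices of degree 1, called its ends, and at least one other vertex, such that at least two edges leave every nonempty set of vertices containing no end. The vertices other than the ends are inner vertices. The pole is
\begin{itemize}
\item rich, if it has a frame $H$ with $10c(H)\le w(P)-4$;
\item split, if it has a frame $H$ with $10c(H)\le w(P)$ in which the two ends lie in different components.
\end{itemize}
\end{definition}

A pole is connected, and its weight is even because $n_3(P)$ is even. The two edges at the ends are the \emph{end edges}. The condition on leaving edges says that identifying the ends into one vertex $r$ gives a 2-edge-connected multigraph, which we denote by $P^\circ$. By adding edges between components, the frame of a split pole can be chosen to have exactly two components. It then contains at least one end edge.

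Let $G$ be a pole or a 2-connected cubic graph, and let $X$ be a set of vertices, containing no end, that is left by exactly two edges. The endvertices $u,v$ of these edges outside $X$ are distinct, since otherwise $X\cup\{u\}$ would violate the connectivity assumption. Together with these two edges and $u,v$, the graph $G[X]$ forms a pole $P_X$ with ends $u$ and $v$.

\begin{lemma}\label{subst}
With this notation, suppose that either
\begin{enumerate}
\item[\rm(i)] $P_X$ is rich, and $G'$ is obtained from $G$ by contracting $X$ to a vertex of degree 2, or
\item[\rm(ii)] $P_X$ is split, $uv\notin E(G)$, and $G'=G-X+uv$.
\end{enumerate}
Then for every frame $H'$ of $G'$ there is a frame $H$ of $G$ with
\[ w(G)-10c(H)\ge w(G')-10c(H'), \]
such that vertices outside $X$ that lie in different components of $H'$ also lie in different components of $H$.
\end{lemma}

\begin{proof}
Let $K$ be a frame showing that $P_X$ is rich or split, and let $K^+$ be a connected frame of $P_X$ with $c(K^+)=c(K)$. In case (i), $H'$ contains both edges at the contracted vertex, and we replace this path by $K^+$. In case (ii), we replace $uv$ by $K^+$ if $uv\in E(H')$, and add $K$ to $H'$ otherwise. In all cases $c(H)=c(H')+c(K)$. The inequality follows because $w(G)-w(G')$ equals $w(P_X)-4$ in case (i) and $w(P_X)$ in case (ii).
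\end{proof}

\begin{theorem}\label{pole}
Every pole is rich or split.
\end{theorem}

\begin{proof}
Let $P$ be a counterexample with the fewest vertices, and let $I$ be the connected subgraph induced by its inner vertices. A pole with one inner vertex is a path of weight 4 and is rich, so $I$ has at least two vertices.

\smallskip
\emph{Step 1: $I$ is 2-edge-connected.} Suppose that $f$ is a bridge of $I$ with sides $X$ and $Y$. Each side is incident with one end edge, so $P$ is the union of the smaller poles $P_X$ and $P_Y$, which share the edge $f$. The union of a frame of $P_X$ and a frame of $P_Y$ is a frame of $P$, and both weights and cyclomatic numbers add. Hence $P$ is rich if one of the two poles is rich. Otherwise both are split. A path between the ends of $P$ in the union of their frames would use $f$, and would join the two ends in whichever frame contains $f$. So there is no such path, and $P$ is split, a contradiction.

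It follows that the neighbours $a,b$ of the ends are distinct and have degree 3. We call them \emph{terminals}.

\smallskip
\emph{Step 2: no set $X\subsetneq V(I)$ with $|X|\ge2$ is left by exactly two edges of $P$.} Otherwise take a maximal such set $X$. By Step 1 the ends $u,v$ of $P_X$ are inner vertices of $P$. The smaller pole $P_X$ is rich or split. If Lemma~\ref{subst} applies, then $G'$ is a smaller pole, so it is rich or split, and by the lemma so is $P$. Thus $P_X$ is split and $uv\in E(P)$. Now only two edges leave $X\cup\{u,v\}$, so this set is $V(I)$ by maximality, and $u,v$ are the terminals. Take a frame showing that $P_X$ is split and containing an end edge of $P_X$, say the one at $v$. Add $uv$ and the end edge of $P$ at $u$, and leave the other end of $P$ isolated. No cycle is created, so $P$ is split, a contradiction.

\smallskip
In particular no two marks of $P$ are adjacent. Let $S$ be the cubic multigraph obtained from $P^\circ$ by suppressing all vertices of degree 2, and let $e=ab$ be the edge that carried $r$. Each other edge of $S$ carries at most one mark. A 2-edge-cut of $S$ containing $e$ would contradict Step 1, and one avoiding $e$ would contradict Step 2. So $S$ is 3-edge-connected.

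If $S$ has two vertices, then $I$ is a triangle or a 4-cycle. In the first case $P$ has a hamiltonian path between its ends and is rich. In the second case $w(P)=10$, and the 4-cycle with the two isolated ends shows that $P$ is split. Hence $S$ has at least four vertices and is a simple 3-connected graph. Deleting from $P$ an edge of $S$ other than $e$, together with its mark if it has one, therefore leaves a pole.

We say that $P$ \emph{reduces} to a pole $P'$ if $P'$ has fewer vertices, $w(P')\le w(P)$, and frames lift from $P'$ to $P$. This is impossible by the choice of $P$. Besides the operations of Section~\ref{s:short} we use two others. Deleting an edge between two vertices of degree 3 raises the weight by 6, and a frame of the result is a frame of $P$. If a set of inner vertices of a pole is left by exactly two edges and is spanned by a path joining these two edges, we may \emph{shrink} it, that is, contract it to a mark. The result is a pole, and frames lift by subdivision.

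\smallskip
\emph{Step 3: $P$ has no triangle.} As $S$ is simple, a triangle contains no mark. Contracting it is a reduction unless two of its vertices have a common neighbour outside it. In that case only two edges leave these four vertices, so by Step 2 the graph $I$ is $K_4$ minus the edge $ab$. Then $w(P)=4$ and $P$ has a hamiltonian path between its ends, so $P$ is rich.

\smallskip
\emph{Step 4: a path with at most three edges between two marks has the form $mxm'$, where $x$ is a terminal.} Suppose that $mxym'$ is a path between two marks. Then $x$ and $y$ have degree 3. Delete $xy$ and shrink $\{m,x\}$ and $\{y,m'\}$. The weight changes by $6-4-4$, so this is a reduction.

Next let $mxm'$ be a path between two marks, where $x$ is not a terminal. If the third neighbour $m''$ of $x$ has degree 3, delete $xm''$ and shrink $\{m,x,m'\}$. The weight changes by $6-8$, and again we have a reduction.

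So $m''$ is a mark. Its other neighbour $y$ has degree 3 and, as $S$ is simple, is adjacent to neither $m$ nor $m'$. Let $P'$ be obtained by deleting $m''$, shrinking $\{m,x,m'\}$, and suppressing $y$. By Step 3 no parallel edges arise, so $P'$ is a smaller pole, and $w(P')=w(P)-10$. Let $H'$ be a frame showing that $P'$ is rich or split. Restore the path $mxm'$ in $H'$. If $H'$ contains the edge created by suppressing $y$, subdivide it by $y$ and add the path $xm''y$. Otherwise add a path $xm''yy'$, where $y'\ne m''$ is a neighbour of $y$. We get a frame $H$ of $P$. If the added path joins two different components, then $10c(H)=10c(H')\le w(P)-10$, and $P$ is rich. If not, then $c(H)=c(H')+1$ and no components were merged, so $P$ is rich or split just as $P'$ is. This is a contradiction.

\smallskip
\emph{Step 5: $P$ has no 4-cycle.} Suppose first that $xmyz$ is a 4-cycle with a mark $m$. As $S$ is simple, $z$ has degree 3 and $x,y$ are not both terminals; say $y$ is not. By Steps 3 and 4, the third neighbour $y'$ of $y$ lies outside the cycle and has degree 3. Delete $yy'$ and shrink the path $xmyz$. The weight changes by $6-10+4=0$, so this is a reduction.

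Now suppose that $Z$ is a 4-cycle without marks. If $S=K_4$, then a diagonal of $Z$ other than $e$ gives a triangle or a 4-cycle with a mark in $P$. So $S\ne K_4$. The graph $P^\circ$ is triangle-free, since a triangle through $r$ would give parallel edges in $S$, and it is not cubic. Thus Lemma~\ref{square} applies to $P^\circ$. Dissolving $Z$ and separating $r$ into two ends again is a reduction.

\smallskip
\emph{Step 6: averaging.} Call a terminal \emph{bad} if it is adjacent to two marks, and let $j\in\{0,1,2\}$ be the number of bad terminals. For a frame $H$ of $P$, let $c^*(H)=c(H)+1$ if the ends lie in the same component of $H$, and $c^*(H)=c(H)$ otherwise. Let $\sigma$ be the minimum of $c^*(H)$ over all frames. Write $\rho=\rho(P)$ and $n_i=n_i(P)$. Clearly $\sigma\ge\rho$.

Choose a random perfect matching $M$ of $S$ as in Theorem~\ref{edmonds}. The 2-factor $S-M$ corresponds to disjoint cycles of $P^\circ$ that cover all vertices except those subdividing edges of $M$. Let $F$ consist of these cycles and of the uncovered marks as isolated vertices. Put
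\[ W=n_3+2n_2+6i(F). \]
Each mark is uncovered with probability $\frac13$, so the expectation of $W$ is $w(P)$. Summing $2-\frac12\deg(v)$ over the vertices gives
\[ 2|V(P^\circ)|-|E(P^\circ)|=2|V(I)|-|E(I)|=\tfrac12n_3+n_2+1. \]

Suppose that $e\notin M$, and let $C_0$ be the cycle of $F$ through $r$. It contains a mark next to each bad terminal, and no mark is adjacent to both terminals because $S$ is simple. Counting $r$ as well, $C_0$ has at least $1+j$ items in $P^\circ$. The graph $R=P^\circ-C_0$ contains no terminal, so by Steps 3--5 it forms a remainder of $P$ with the other components of $F$. By the count used for (V1), its potential is at most $(\frac W2+1)-(1+j)$. Let $H_0$ be the path between the ends of $P$ that corresponds to $C_0$. Lemma~\ref{paths} and \eqref{attach} give
\begin{equation}\label{through}
10\rho+2j\le W\qquad\text{if }e\notin M.
\end{equation}

Suppose that $e\in M$. Then $F$ is a spanning subgraph of $I$. Let $j'\le j$ be the number of its cycles that contain a bad terminal. Each of them has at least three items in $I$, namely the terminal and its two marks. Cover each by a path starting at that terminal. By Steps 3--5, deleting these cycles from $I$ leaves a remainder of $P$, and its potential is at most $\frac W2+1-3j'$. By Lemma~\ref{paths}, $I$ has an attachable cover with $k$ paths, where
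\[ 10k\le10j'+W+2-6j'\le W+2+4j. \]
Let $H_0$ consist of the two isolated ends. By \eqref{attach} and the sentence following it, $\sigma\le k$. Hence
\begin{equation}\label{apart}
10\sigma-2-4j\le W\qquad\text{if }e\in M.
\end{equation}

The cases \eqref{through} and \eqref{apart} have probabilities $\frac23$ and $\frac13$. When we take expectations the terms with $j$ cancel, and we get
\[ \tfrac23\cdot10\rho+\tfrac13\cdot10\sigma\le w(P)+\tfrac23 . \]
If $\sigma=\rho$, then $10\rho\le w(P)$, and a frame attaining $\sigma$ must have the ends in different components. So $P$ is split. If $\sigma\ge\rho+1$, then $10\rho\le w(P)-\frac83$. Since $w(P)$ is even, $10\rho\le w(P)-4$, and $P$ is rich. This final contradiction proves the theorem.
\end{proof}

\subsection{Completing the proofs}\label{s:end}

Let $G$ be a 2-connected subcubic graph. Deleting an edge $uv$ and attaching a new pendant vertex to each of $u$ and $v$ gives a pole of weight $w(G)$. By Theorem~\ref{pole} it has a connected frame with cyclomatic number at most $\frac1{10}w(G)$. This frame contains both end edges. Replacing them by $uv$ raises the cyclomatic number by 1, so
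\begin{equation}\label{ten}
10\rho(G)\le w(G)+10.
\end{equation}
As $w(G)=n+3n_2$, this and Claim~\ref{frame} prove Theorem~\ref{sub}.

If $G$ has a vertex of degree 2, we may instead separate this vertex into two ends, obtaining a pole of weight $w(G)-4$. The same argument gives
\begin{equation}\label{six}
10\rho(G)\le w(G)+6\qquad\text{if }n_2(G)\ge1.
\end{equation}

Inequality \eqref{ten} already implies Theorem~\ref{main} when $n$ is not a multiple of 10. It remains to determine when equality holds.

\begin{theorem}\label{exact}
If $G$ is a 2-connected cubic graph of order $n$ other than the Petersen graph, then $10\rho(G)<n+10$.
\end{theorem}

\begin{proof}
Let $G$ be a smallest counterexample. By \eqref{ten} we have $10\rho(G)=n+10$, so $n$ is a multiple of 10.

Suppose that $G$ has a 2-edge-cut. Let $X$ be a minimal vertex set left by exactly two edges, let $a,b\in X$ be the endvertices of these edges, and put $Y=V(G)\setminus X$. Then $ab\notin E(G)$, as otherwise $X\setminus\{a,b\}$ would be a smaller such set. If $P_Y$ is rich, then Lemma~\ref{subst}(i) and \eqref{six} give $10\rho(G)\le n+6$. So $P_Y$ is split by Theorem~\ref{pole}. The graph $G'=G[X]+ab$ is a smaller 2-connected cubic graph. By Lemma~\ref{subst}(ii) and the choice of $G$, it must be the Petersen graph.

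Take a frame $K$ showing that $P_Y$ is split and containing an end edge, say the one at $a$. The Petersen graph $G'$ consists of two 5-cycles joined by a perfect matching that contains $ab$. From these two cycles delete an edge $aa'$, and add the matching edge at $a'$. The result is a connected spanning subgraph of $G[X]$ with one cycle, in which only $a$ has degree 1. Its union with $K$ is a frame of $G$ with cyclomatic number $c(K)+1\le\frac{|Y|}{10}+1=\frac n{10}$, a contradiction.

Hence $G$ is 3-connected. If it has a triangle, we contract it, and \eqref{ten} gives $10\rho(G)\le n+8$. If it has no triangle but has a 4-cycle, we dissolve the 4-cycle using Lemma~\ref{square}, and \eqref{six} gives $10\rho(G)\le n+6$. So $G$ has girth at least 5.

Let $F$ be a 2-factor of $G$. For a nonempty union $X$ of vertex sets of cycles of $F$, let $h(X)$ be the number of edges of $G[X]$ that are not in $F$. The other cycles of $F$ make $G-X$ a remainder, and its potential is $\frac n2-h(X)$. Lemma~\ref{paths} and \eqref{attach} give $10\rho(G)\le10\rho(G[X])+n-2h(X)$, that is,
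\begin{equation}\label{few}
h(X)\le5\rho(G[X])-5.
\end{equation}
In particular $h(X)=0$ whenever $G[X]$ is hamiltonian. Thus the cycles of $F$ have no chords, and there are at least two of them.

A \emph{chain} is a sequence $C_0,\dots,C_k$ of distinct cycles of $F$ together with an edge, called a \emph{link}, between each two consecutive cycles, such that for $0<i<k$ the two links meet $C_i$ in adjacent vertices. Take a chain with $k$ maximum, so $k\ge1$, and let $X$ be its vertex set. The cycles $C_0$ and $C_k$, the links, and the paths around the intermediate cycles form a frame of $G[X]$ with cyclomatic number 2. So $h(X)\le5$ by \eqref{few}.

Let the links meet $C_0$ in $x$ and $C_k$ in $y$. Consider the edges outside $F$ at the two neighbours of $x$ on $C_0$ and at the two neighbours of $y$ on $C_k$. They are not links, and they lie in $G[X]$ because $k$ is maximum. They are four distinct edges, since an edge joining one of the first two vertices to one of the last two would complete a hamiltonian cycle of $G[X]$. Therefore $k+4\le h(X)\le5$, which gives $k=1$ and $h(X)=5$.

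Now any edge between $C_0$ and $C_1$ can serve as the link of a longest chain. By the previous paragraph, if a vertex of $X$ is incident with such an edge, then so are both of its neighbours on its cycle. Hence every vertex of $X$ is incident with one of these five edges, so $X=V(G)$ and $n=10$. The only cubic graph of order 10 and girth at least 5 is the Petersen graph, a contradiction.
\end{proof}

If $G$ is a 2-connected cubic graph of order $n\ge12$, then Theorem~\ref{exact} gives $\rho(G)\le\lceil\frac n{10}\rceil$. Since $\lceil\frac n{10}\rceil\ge2$, Theorem~\ref{main} follows from Claim~\ref{frame}.

\end{document}
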